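\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spec}{\mathop{\mathrm{spec}}}
\begin{document}
\title[Undamped spin waves in disordered magnets]{Which spin waves remain undamped in disordered magnetic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long-wavelength spin waves are studied in a noncollinear lattice magnet with exchange and dipole interactions and with a random local anisotropy, which may be arbitrarily weak. The exact long-wavelength equation is derived without expansion in the disorder. It is proved that a sample of any shape has no undamped macroscopic mode at any frequency inside the bulk magnon bands. In every polarization that couples to the spins, the absorption spectrum contains no sharp line and is supported on the whole bulk spectrum. For a film, the exact dispersion relation outside the bands is found. It allows at most two branches in each internal gap, and at most one branch, always forward, above the spectrum. For independent spin directions with connected support there is only one band. The additional surface branch and the backward Damon--Eshbach wave predicted by averaging the local susceptibility therefore do not survive as undamped modes. With independent vacancies no undamped macroscopic mode remains at all.
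\end{abstract}

\section{Introduction}

In amorphous magnets and granular composites the equilibrium direction of the moments changes from site to site. These materials absorb microwaves over wide frequency ranges \cite{GC} and show resonances that a uniform ferromagnet lacks \cite{Suran,Saslow}. Magnetostatic modes \cite{Walker}, especially the Damon--Eshbach (DE) surface wave \cite{DE}, are natural probes of such disorder.

Lutsev \cite{Lutsev} described these waves by averaging the local susceptibility over spin directions. He obtained two sharp surface branches in a film. One is the DE wave, which turns backward at strong noncollinearity. The other is an additional mode, which he called longitudinal and related to double peaks in ferromagnetic resonance (FMR). The averaging omits the fluctuating part of the ac dipole field. This field is of the same order as the distance between the branches, so it remains to be decided whether the branches are modes of the disordered magnet.

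Scattering of long waves by disorder is usually calculated in the Born or self-consistent Born approximation \cite{SLK,AM,Yu}, or simulated \cite{Mohseni}. From simulations without dipole forces, Garanin and Chudnovsky \cite{GC} argued that all eigenmodes of a random-anisotropy magnet couple to a uniform field. Rigorous homogenization of the Landau--Lifshitz equation is available when exchange makes the magnetization locally collinear \cite{Alouges}. For random Schr\"odinger operators, Duerinckx and Shirley \cite{DS} excluded smooth branches of exact Bloch waves at weak coupling and proved decay on the kinetic time scale. We know of no earlier result that determines the undamped modes of a dipolar magnet at finite disorder.

In this paper we determine them within linear spin wave theory, except possibly at finitely many band-edge frequencies. Section 2 gives the exact long-wavelength equation. In section 3 we prove the main result, Theorem 2, which excludes undamped macroscopic modes at every frequency inside the bands. We then classify the remaining surface branches and apply the classification to independent disorder. Section 4 treats line widths and the double-peak structure.

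\section{Derivation of the exact long-wavelength equation}

Consider classical spins of equal length on $\mathbb Z^3$ at zero temperature. Fields are measured in units of $4\pi M$ and frequencies in units of $\Omega_M=4\pi\gamma M$, where $M$ is the moment of one spin divided by the cell volume. An occupied site $j$ has an equilibrium direction $n_j$ and a transverse projector $P_j=1-n_jn_j^T$. At a vacancy $n_j=0$ and $P_j=0$. Small deviations $u_j=P_ju_j$ obey the linearized Landau--Lifshitz equation
\begin{equation}
i\partial_tu=JAu,\qquad (Ju)_j=i\,n_j\times u_j,
\end{equation}
\begin{equation}
(Au)_j=(\Omega_j+K_j)u_j+P_j\sum_k[N(j-k)-I_{jk}]u_k. \label{A}
\end{equation}
Here $J=J^*=J^{-1}$, $\Omega_j$ is the local self-consistent field, $I_{jk}$ is the exchange interaction, and the anisotropy $K_j$ is a real symmetric $2\times2$ matrix in the transverse plane. The dipole tensor is $N(r)=(|r|^2-3rr^T)/(4\pi|r|^5)$, with $N(0)=0$. By Ewald summation \cite{CK}, its Fourier transform is real, symmetric, bounded and continuous on the Brillouin torus away from $k=0$, where
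\begin{equation}
\tilde N(k)=kk^T/|k|^2-1/3+O(|k|^2). \label{Ewald}
\end{equation}

As in \cite{Lutsev}, the equilibrium directions and local fields are data of the model. We make three assumptions.

(A1) The background $(n_j,\Omega_j,I_{jk})$ is bounded, stationary and ergodic. The exchange is real, symmetric and of finite range. A site is occupied with positive probability.

(A2) In local transverse frames, the $K_j$ are independent of each other and of the background. Their common density lies between two positive constants on $\|K\|<w$ and vanishes elsewhere. The width $w>0$ may be arbitrarily small.

(A3) The equilibrium is stable: $A_0\ge w+a$ for some $a>0$, where $A_0=A-K$.

No restriction is placed on the noncollinearity or on the correlations of the background. We write $\E$ for the disorder average and $c,C$ for positive constants. We use two standard facts about ergodic operators \cite{PF}. Their spectrum is nonrandom, and the eigenvalue distribution of their restriction to a growing cube converges to a measure whose support is this spectrum.

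The \emph{bulk spectrum} $S$ is the set of real $\omega$ for which $A-\omega J$ is not invertible on $\ell^2$. It equals $\spec(A^{1/2}JA^{1/2})$, is symmetric about zero, and lies in $a\le|\omega|\le C$. Since $K$ is nearly any prescribed scalar in $[-w,w]$ on arbitrarily large regions, independently of the background, the usual trial functions \cite{KS} give
\[
\spec(A-\omega J)=\spec(A_0-\omega J)+[-w,w].
\]
Let $\delta_0(\omega)$ be the distance from zero to $\spec(A_0-\omega J)$. Then $S=\{\delta_0\le w\}$. We define the \emph{bands} as the components of
\begin{equation}
S^\circ=\{\omega:\delta_0(\omega)<w\}.
\end{equation}

There are finitely many bands, and $S$ is their closure. Indeed, if $A_0+v-\omega J$ is not invertible for some $|v|\le w$, multiplication by $\lambda$ gives
\[
\delta_0(\lambda\omega)\le\|v+(\lambda-1)(A_0+v)\|.
\]
The right side is below $w$ for $1<\lambda<1+w/C$ if $v\le0$, and for $1-w/C<\lambda<1$ if $v\ge0$. Every point of $S$ thus borders an interval in $S^\circ$ of length at least $aw/C$. We call the finitely many points of $S\setminus S^\circ$ \emph{band edges}.

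Let $\mathcal H$ be the space of random vectors $\Psi=P_0\Psi$ with $\E|\Psi|^2<\infty$. Each defines a stationary field $\Psi_j=\Psi\circ\tau_j$, where $\tau_j$ shifts the disorder. By the spectral theorem $\Psi_j=\int e^{ik\cdot j}dE(k)\Psi$, and $E(\{0\})=\E$ by ergodicity. Define $\hat A$ on $\mathcal H$ by (\ref{A}), with the dipole sum interpreted as
\[
\hat N=\int\tilde N(k)\,dE(k),\qquad \tilde N(0):=-1/3.
\]
The value at zero is the Lorentz field. For $h\in\mathbb C^3$ put $Bh=P_0h$, so that $B^*\Psi=\E\Psi$.

A sample is an open set $D\subset\mathbb R^3$ whose boundary has zero volume. Let $A_\varepsilon$ be the restriction of $A$ to the sites with $\varepsilon j\in D$. A slowly modulated field $F\in L^2(D;\mathcal H)$ is placed on these sites by
\[
(T_\varepsilon F)_j=\varepsilon^{-3/2}\int_{\varepsilon j+[0,\varepsilon)^3}F(x)\circ\tau_j\,d^3x .
\]
Let $\Gamma$ be the Fourier multiplier $qq^T/|q|^2$ and $\Gamma_D$ its restriction to $D$.

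\begin{theorem}
Put $\mathcal A=\hat A+B\Gamma_DB^*$. For every $F$ and $t$,
\begin{equation}
\lim_{\varepsilon\to0}\E\|e^{-itJA_\varepsilon}T_\varepsilon F-T_\varepsilon e^{-itJ\mathcal A}F\|^2=0. \label{limit}
\end{equation}
\end{theorem}

\noindent\emph{Proof.} We use two-scale convergence in the mean \cite{BMW}. The maps $T_\varepsilon$ are contractions, and $\E\|T_\varepsilon F\|^2\to\|F\|^2$. It suffices to show that $A_\varepsilon T_\varepsilon F-T_\varepsilon\mathcal AF\to0$ for all $F$. Then (\ref{limit}) follows from the power series of the exponential.

Stationary coefficients commute with $T_\varepsilon$. Lattice shifts converge to shifts of the disorder by continuity of translations in $L^2$, and the cut-off converges to the indicator of $D$. For the dipole term it is enough to take $F=f(x)\Psi$, with $\hat f$ smooth and compactly supported away from zero. Up to a vanishing error $T_\varepsilon F$ is $\varepsilon^{3/2}f(\varepsilon j)\Psi_j$. By Plancherel's theorem, the squared error in replacing $N$ by $\hat N+\Gamma\E$ is
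\[
\fl\int|\hat f(q)|^2\Big\|\int\Big[\tilde N(k+\varepsilon q)-\tilde N(k)-1_{\{k=0\}}\frac{qq^T}{|q|^2}\Big]dE(k)\Psi\Big\|^2\frac{d^3q}{(2\pi)^3}.
\]
It tends to zero by (\ref{Ewald}) and dominated convergence. $\square$

The macroscopic magnetization is $m=B^*F$ and its field is $h=-\Gamma m=-\nabla\varphi$. At frequency $\omega$ the limiting equation reads, at almost every point of the sample,
\begin{equation}
(\hat A-\omega J)\Psi=Bh,\qquad m=B^*\Psi,\qquad\Psi=F(x). \label{cell}
\end{equation}
Whenever the inverse exists, we obtain the spin wave equation
\begin{equation}
\nabla\cdot[1+1_D\chi(\omega)]\nabla\varphi=0,\qquad\chi(\omega)=B^*(\hat A-\omega J)^{-1}B. \label{chi}
\end{equation}
Four remarks complete the derivation.

(1) The zero-temperature tensor used for films in \cite{Lutsev} results from (\ref{chi}) if $\hat A$ is replaced by a number $\Omega_H$.

(2) An \emph{undamped macroscopic mode} is a solution of $\mathcal AF=\omega JF$ with real $\omega$, finite norm and $m\ne0$. In a film we fix the in-plane wavevector and take the norm across the thickness.

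(3) For $D=\mathbb R^3$, the operator $\mathcal A$ is a Fourier multiplier with values $\hat A_e=\hat A+Bee^TB^*$, $e=q/|q|$. By the proof above, any bound
\begin{equation}
A-\omega J\ge c\qquad\mbox{or}\qquad\|(A-\omega J)u\|\ge c\|u\| \label{bounds}
\end{equation}
passes to $\mathcal A$, and by continuity in $e$ to every $\hat A_e$. It also passes to $\hat A$, because for each $\Psi$ one can choose $e$ orthogonal to the real and imaginary parts of $B^*\Psi$. The same holds for $A_0$. In particular $\hat A\ge a$, and $\chi$ is analytic off $S$.

(4) In analogy with the representation of effective conductivities \cite{GP},
\begin{equation}
h^*\chi(\omega)h=\int\frac{\lambda\,d\sigma_h(\lambda)}{\lambda-\omega},
\end{equation}
where $\sigma_h$ is the spectral measure of $\hat A^{1/2}J\hat A^{1/2}$ in the vector $\hat A^{-1/2}Bh$. This measure is the absorption spectrum in the polarization $h$. Replacing $\hat A$ by $\hat A_e$ gives the FMR spectrum of a film with normal $e$.

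\section{Spin waves in disordered samples and films}

\subsection{Frequencies of the volume spin waves}

In an ordered ferromagnet, equation (\ref{cell}) is solvable at almost every frequency, and long waves propagate freely inside the magnon band. Disorder removes all these solutions.

\begin{theorem}
Assume (A1)--(A3).

(a) If $\omega\in S^\circ$ and $\Psi\in\mathcal H$ solves (\ref{cell}), then $Bh=0$ and $m=0$. Hence no sample has an undamped macroscopic mode with frequency in $S^\circ$.

(b) If $Bh\ne0$, then $\sigma_h$ has no atoms and its support is exactly $S$. The same holds with $\hat A_e$ in place of $\hat A$.
\end{theorem}

For a noncollinear state $Bh\ne0$ for every $h\ne0$, so (b) includes the longitudinal and counter-rotating polarizations.

The idea of the proof is as follows. A solution of finite energy density cannot radiate, and this forces the Green matrix of a large cube to be Hermitian. Changing the anisotropies in the cube then drives a resonance through $\omega$, and the resulting pole is not square integrable. This last mechanism is related to the arguments of Wegner \cite{Wegner} and of Simon and Wolff \cite{SW}. The dipole kernel is not summable, which we overcome by using test fields without low multipole moments.

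\noindent\emph{Proof of (a).} Put $H=A-\omega J$ and $\hat H=\hat A-\omega J+BB^*/3$. Then $\hat H\Psi=B(h+m/3)$. Suppose that the claim fails.

If $b=B(h+m/3)\ne0$, set $\psi^\eta=(\hat H-i\eta)^{-1}b$. Otherwise $\hat H\Psi=0$ and $m\ne0$. In that case $b=Bm$ is not orthogonal to $\ker\hat H$, and we set $\psi^\eta=-i\eta(\hat H-i\eta)^{-1}b$. In both cases $b$ is bounded and independent of $K$, and the spectral theorem gives
\begin{equation}
\psi^\eta\to\Phi\ne0\quad\mbox{in $\mathcal H$ as $\eta\to0$ from either side.} \label{two}
\end{equation}
Fix $\eta_n\downarrow0$ such that $\psi_j^{\pm\eta_n}\to\Phi_j$ almost surely for all $j$.

\emph{Step 1: resampling.} Let $\Lambda$ be a cube of side $L$. Replace the $K_j$ in $\Lambda$ by independent copies $K_j'$, put $\Delta=K'-K$, and mark the quantities of the new configuration by primes. With $G_\eta=(H-i\eta)^{-1}$ on $\ell^2$, almost surely
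\begin{equation}
(\psi^\eta)'-\psi^\eta=-G_\eta\Delta(\psi^\eta)'. \label{res}
\end{equation}

To justify this, replace $N(r)$ by $N(r)\prod_{i=1}^3(1-|r_i|/R)_+$. For a large spectral parameter the Neumann series converge on bounded fields, and (\ref{res}) is the resolvent identity. At each site both sides are analytic with values in $L^2$ of the probability space, so the identity extends to all nonreal parameters. The truncated symbols are Fej\'er means of $\tilde N$. They are uniformly bounded, converge for $k\ne0$, and vanish at $k=0$ by cubic symmetry. The truncated operators therefore converge strongly to $H$ and $\hat H$ as $R\to\infty$, and (\ref{res}) follows.

\emph{Step 2: a bound on the Green function.} We need the standard fractional moment estimate \cite{AiM}
\begin{equation}
\E\|G_\eta(j,k)\|^{1/2}\le C\qquad\mbox{for all $j,k$ and $\eta\ne0$.} \label{frac}
\end{equation}
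Take the common scalar part $v$ of $K_j$ and $K_k$ as one integration variable. The block of $G_\eta$ on these sites is $(v+\Sigma)^{-1}$. Here $\Sigma$ has size at most four, does not depend on $v$, and has an imaginary part of definite sign. Bring $\Sigma$ unitarily to triangular form with diagonal $\lambda_\alpha$. The sign condition bounds each off-diagonal entry by
\[
2|\mathrm{Im}\lambda_\alpha\,\mathrm{Im}\lambda_\beta|^{1/2}\le2|v+\lambda_\alpha|^{1/2}|v+\lambda_\beta|^{1/2}.
\]
Back substitution gives $\|(v+\Sigma)^{-1}\|\le C\max_\alpha|v+\lambda_\alpha|^{-1}$. Integration against the bounded density gives (\ref{frac}).

\emph{Step 3: screening the dipole field.} Divide $\Lambda$ into boxes with sides between $L^{1/2}$ and $2L^{1/2}$. Call a box inner if its distance from $\Lambda^c$ is at least $L^{3/4}$. Let $Z$ be the space of transverse fields supported in inner boxes whose moments of degree at most $56$ vanish in each box. Its codimension among the fields on $\Lambda$ is $O(L^{11/4})$.

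Let $r_k$ be the distance from $k\notin\Lambda$ to the inner boxes. For large $L$ the exchange does not reach $k$. Taylor expansion of $N$ in each box, with $\|f\|_1\le L^{3/2}\|f\|$, gives
\[
|(Hf)_k|\le C(L^{1/2}/r_k)^{60}\|f\|,\qquad f\in Z.
\]
Let $Y_\eta$ be the norm of $1_\Lambda G_\eta1_{\Lambda^c}H$ on $Z$. By (\ref{frac}),
\[
\E Y_\eta^{1/2}\le CL^3\sum_{k\notin\Lambda}(L^{1/2}/r_k)^{30}\le CL^{-3/2}.
\]
Also $\E\|1_\Lambda G_\eta1_\Lambda\|^{1/2}\le CL^6$. Define
\[
\beta_L^{1/2}=\liminf_{n\to\infty}\big(Y_{\eta_n}^{1/2}+Y_{-\eta_n}^{1/2}+L^{-8}\|1_\Lambda G_{\eta_n}1_\Lambda\|^{1/2}\big).
\]
By Fatou's lemma, $\beta_L$ is finite almost surely and tends to zero in probability as $L\to\infty$.

Fix a typical configuration. Along a subsequence attaining the lower limit, $1_\Lambda G_{\eta_n}1_\Lambda$ has a limit point $G$. Write $H_\Lambda$ for the restriction of $H$ to $\Lambda$. From $G_\eta(H-i\eta)f=f$ and $G_{-\eta}=G_\eta^*$ we get
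\begin{equation}
\|GH_\Lambda f-f\|\le\beta_L\|f\|,\qquad\|G^*H_\Lambda f-f\|\le\beta_L\|f\| \label{inv}
\end{equation}
for $f\in Z$. By (\ref{two}) and (\ref{res}), for almost every $K'$ the restrictions to $\Lambda$ satisfy
\begin{equation}
\Phi'=(1+G\Delta)^{-1}\Phi=(1+G^*\Delta)^{-1}\Phi. \label{rat}
\end{equation}
The last two expressions are rational in $\Delta$, so they agree identically.

\emph{Step 4: $G$ is Hermitian.} Let $Q$ project onto the sites of $\Lambda$ where $\Phi_j\ne0$. Real symmetric matrices applied to a nonzero vector of $\mathbb C^2$ span $\mathbb C^2$. Hence the vectors $\Delta\Phi$ span the range of $Q$, and the first order of (\ref{rat}) gives $(G-G^*)Q=0$.

By (\ref{rat}), each $\Phi'_j$ vanishes either for almost all $K'$ or for almost none. The original $K$ on $\Lambda$ is itself a sample of $K'$. Almost surely, therefore, $(1-Q)\Phi'=0$ for almost all $K'$, which gives $(1-Q)GQ=0$ in first order. Together the two relations show that $G$ commutes with $Q$.

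For unit vectors $f,\tilde f\in Z$ with $Qf=f$, the bounds (\ref{inv}) now give
\[
\langle\tilde f,(1-Q)H_\Lambda f\rangle=\langle H_\Lambda\tilde f,(1-Q)GH_\Lambda f\rangle+O(\beta_L)=O(\beta_L).
\]
Thus $(1-Q)H_\Lambda Q$ is the sum of a matrix of norm $O(\beta_L)$ and a bounded matrix of rank $O(L^{11/4})$. Its squared Hilbert--Schmidt norm is $o(L^3)$ in probability.

Suppose that, with positive probability, a site is occupied and $\Phi$ vanishes there. By ergodicity there is an $r$ beyond the exchange range such that, with positive probability, $\Phi_0\ne0$ while $r$ is occupied and $\Phi_r=0$. The invertible matrix $N(r)$ maps the plane $n_0^\perp$ onto a plane, which meets $n_r^\perp$ in at least a line. Therefore
\[
\|P_rN(r)P_0\|\ge(4\pi|r|^3)^{-1}.
\]
By the ergodic theorem such pairs contribute at least $cL^3$ to the squared Hilbert--Schmidt norm, a contradiction. Hence $Q=1$ and $G=G^*$.

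\emph{Step 5: no resonance crosses $\omega$.} Consider the Hermitian matrix
\[
\mathcal M(\Delta)=G+G\Delta G=(1+G\Delta)G.
\]
We claim that its numbers $\nu_-$ and $\nu_+$ of negative and positive eigenvalues are the same for almost all $K'$.

At each occupied site choose three pairwise nonparallel real transverse unit vectors $e$ with $e^T\Phi_j\ne0$. The matrices $ee^T$ form a basis of the space of all $\Delta$. Along a line $\Delta+v\,ee^T$ through a generic point,
\[
\det[1+G(\Delta+v\,ee^T)]=(1+v\alpha)\det(1+G\Delta),
\]
\[
e^T\Phi_j'(v)=\frac{e^T\Phi_j'(0)}{1+v\alpha},\qquad\alpha=e^T(1+G\Delta)^{-1}Ge,
\]
and the numerator is nonzero.

Since $\E|\Phi'_j|^2<\infty$ and the density of $K'$ is bounded below, $\Phi'_j$ is square integrable on almost every such chord of the convex set $\{\max_j\|K'_j\|<w\}$. So $1+v\alpha$ has no zero on these chords. The rank of $\mathcal M$ is constant along them, and hence so are $\nu_\pm$. All distributional derivatives of $\nu_\pm$ therefore vanish, which proves the claim.

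\emph{Step 6: counting states.} Let $H^0_\Lambda$ be the restriction of $A_0-\omega J$ to $\Lambda$, and let $d_\Lambda$ be its dimension. For unit $f\in Z$ and $\beta_L\le1$, (\ref{inv}) gives
\begin{equation}
\langle H_\Lambda f,\mathcal M(\Delta)H_\Lambda f\rangle=\langle f,(H_\Lambda^0+K')f\rangle+O(\beta_L). \label{form}
\end{equation}
Since $\omega\in S^\circ$, there is a $\delta>0$ such that $H^0_\Lambda$ has at least $cL^3$ eigenvalues in $(-w+3\delta,w-3\delta)$ for large $L$.

Take $K'$ within $\delta$ of $-w$ at all sites. For small $\beta_L$, the form (\ref{form}) is negative on the intersection of $Z$ with the spectral subspace $H^0_\Lambda<w-3\delta$. For $K'$ within $\delta$ of $+w$, it is positive on the intersection of $Z$ with the subspace $H^0_\Lambda>-w+3\delta$. Both sets of $K'$ have positive measure. By step 5, with probability tending to one,
\[
d_\Lambda\ge\nu_-+\nu_+\ge d_\Lambda+cL^3-O(L^{11/4}).
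\]
This is impossible for large $L$, and (a) is proved.

\noindent\emph{Proof of (b).} The support of $\sigma_h$ lies in $S$ by remark (3). If $\omega\in S^\circ$ were outside the support, the spectral theorem would provide a solution of (\ref{cell}), contrary to (a). So the support is $S$.

An atom at $\omega$ requires a solution of $(\hat A-\omega J)\Psi=0$ with $B^*\Psi\ne0$. For $\omega\in S^\circ$ this is excluded by (a). For other $\omega$ and $\Psi\ne0$, remark (3) gives
\[
\|(\hat A_0-\omega J)\Psi\|\ge w\|\Psi\|>\|K_0\Psi\|,
\]
so there is no solution. The argument applies also to $\hat A_e$, whose extra term only replaces $h$ in (\ref{cell}) by $h-ee^Tm$. $\square$

\subsection{Surface spin waves}

Consider the film $0<y<d$ and choose the $x$ axis along the in-plane wavevector $q\ne0$. No symmetry of the disorder is assumed, so the DE geometry is a special case. In view of Theorem 2, we take a positive $\omega\notin S$.

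The permeability $\mu=1+\chi(\omega)$ is then Hermitian, and its real part is definite. Indeed, if $e^T\mu e=0$ for a real unit vector $e$, then $(\hat A-\omega J)^{-1}Be$ is a nonzero null vector of $\hat A_e-\omega J$, contrary to remark (3). Put
\[
\mu_{xy}=s+ig,\qquad p=\mathrm{sign}(\mu_{yy})\,(\mu_{xx}\mu_{yy}-s^2)^{1/2},\qquad\kappa=|q|p/\mu_{yy}>0.
\]
Inside the film, equation (\ref{chi}) gives
\[
\varphi=e^{iq(x-sy/\mu_{yy})}v(y),\qquad v=c_1e^{\kappa y}+c_2e^{-\kappa y}.
\]
Outside, $\varphi$ decays at the rate $|q|$. Continuity of the potential and of the normal induction requires $\mu_{yy}v'+qgv$ to equal $|q|v$ at $y=0$ and $-|q|v$ at $y=d$. Eliminating $c_1,c_2$, we find the exact dispersion relation
\begin{equation}
|q|d=X(\omega):=\frac{\mu_{yy}}{2p}\ln\left[1+\frac{4p}{g^2-(1+p)^2}\right]. \label{disp}
\end{equation}
A mode exists precisely on the open set where $p[g^2-(1+p)^2]>0$, and for given $q$ it is unique up to a factor. We call the components of this set \emph{branches}. They can be counted from positivity of the energy, as has been done for surface waves in superlattices \cite{DSh}.

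\begin{theorem}
Every branch is strictly monotonic and has a band edge as an endpoint. There is no branch below the lowest band, and there are at most two in each internal gap. Above the highest band edge $\omega_{\max}$ there is at most one. It exists if and only if $|g|>1+p$ immediately above $\omega_{\max}$, and its frequency increases with $|q|$.
\end{theorem}

\noindent\emph{Proof.} At fixed $q>0$ the film operator is $\mathcal A(q)=\hat A+B\Gamma_qB^*$. Here $\Gamma_q\ge0$ is the restriction to $(0,d)$ of the multiplier $(q,k,0)^T(q,k,0)/(q^2+k^2)$, which is differentiable in $q$ in operator norm. Along a branch, $q$ and the mode $F$ depend smoothly on $\omega$. Differentiating $(\mathcal A(q)-\omega J)F=0$ and pairing with $F$ gives
\[
\frac{dq}{d\omega}\langle F,\partial_q\mathcal A\,F\rangle=\langle F,JF\rangle=\omega^{-1}\langle F,\mathcal AF\rangle>0.
\]
So $X'\ne0$. At an endpoint lying inside a gap, $g^2-(1+p)^2$ vanishes and $X\to\infty$. A monotonic function cannot do this at both ends. Each bounded branch is therefore attached to an edge of its gap, which allows at most two.

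Below the lowest band, $A-\omega J$ is strictly positive, being positive at $\omega=0$ and invertible throughout. By (\ref{bounds}), so is $\mathcal A(q)-\omega J$, and there is no mode.

As $\omega\to\infty$ we have $p\to1$ and $g\to0$. Hence $p>0$ above $\omega_{\max}$, and any branch there is bounded. At its upper end $X\to\infty$, so $X$ increases and the lower end is $\omega_{\max}$. $\square$

By the same argument, a backward branch must end at the lower edge of a higher band. Thus either a second branch or a backward wave requires an internal gap in the bulk spectrum.

\subsection{Independent disorder}

\begin{theorem}
Assume (A1)--(A3).

(a) Suppose that there are no vacancies, that $I_{jk}=I(j-k)$ is nonrandom, and that the pairs $(n_j,\Omega_j)$ are independent with a common law of connected support. Then there is one positive band $(\omega_{\min},\omega_{\max})$. A film has no undamped macroscopic mode with $0<\omega<\omega_{\max}$. Above $\omega_{\max}$ it has at most one branch, which is forward.

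(b) Suppose instead that sites are emptied independently of each other and of the remaining disorder, with a probability in $(0,1)$, and that a vacancy alters the background only within a fixed distance. Then no sample has an undamped macroscopic mode. For every initial state and every $f\in L^2(D;\mathbb C^3)$,
\begin{equation}
\lim_{T\to\infty}\frac1T\int_0^T|\langle f,m(t)\rangle|^2dt=0. \label{decay}
\end{equation}
\end{theorem}

\noindent\emph{Proof.} (a) We use a deformation argument known for alloy potentials \cite{EKTV}. Regard $K_j$ as a $3\times3$ matrix. The support of $(n_j,\Omega_j,K_j)$ is then compact and connected. Any configuration with values in this support is a pointwise limit of translates of a typical one. By strong convergence its frequencies lie in $S$.

Suppose that $\omega_*\notin S$ separates two positive parts of $S$. Extend $A^{1/2}JA^{1/2}$ by zero to $\ell^2(\mathbb Z^3;\mathbb C^3)$. Its spectral projections on $(0,\omega_*)$ and $(\omega_*,\infty)$ are uniformly continuous functions of the configuration in the supremum norm. By compactness and connectedness, a typical configuration can be changed into a uniform one in finitely many arbitrarily small steps. Both projections remain nonzero if each step changes them by less than one in norm.

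For a uniform configuration the positive frequencies are $[\det A(k)]^{1/2}$, where $A(k)$ is the real symmetric $2\times2$ symbol of (\ref{A}). This function is continuous on the punctured Brillouin torus, so its range is an interval. It must contain $\omega_*$, a contradiction.

Applying this result to every width $w'<w$ shows that the positive part of $S^\circ$ is an increasing union of intervals, hence an interval. At $\omega_{\min}$ we have $A_0-\omega J\ge w$, so $\mathcal A(q)-\omega J\ge w+K$ has no null vector. Theorems 2 and 3 give the rest.

(b) Only $\omega\notin S^\circ$ needs attention. There $\|(A_0-\omega J)u\|\ge w\|u\|$ almost surely. Emptying a finite set of sites produces a law absolutely continuous with respect to the original one, so the bound persists. By strong convergence it persists when all sites outside the sample are emptied.

The resulting operator differs from the restriction of $A_0$ only within a fixed number of sites from the boundary, and so has the same limit $\mathcal A_0$ in Theorem 1. Hence
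\[
\|(\mathcal A_0-\omega J)F\|\ge w\|F\|>\|KF\|\qquad(F\ne0),
\]
and there is no mode. In a film the bound holds at each $q\ne0$ by continuity.

Finally, $J\mathcal A$ is self-adjoint in the energy inner product, and all its eigenvectors have $m=0$. So $\langle f,m(t)\rangle$ is the Fourier transform of a finite measure without atoms. Wiener's theorem gives (\ref{decay}). $\square$

Both alternatives in (a) occur. If the ensemble is invariant under reversal of all spins, then $(A,J)$ and $(A,-J)$ have the same law. In that case $g=0$ and there is no branch.

For the other alternative, start from $n_j=\hat z$, $K=0$, a large uniform field and nearest-neighbour exchange $I<0$. For sufficiently large $|I|$, the exchange dominates the remainder in (\ref{Ewald}) throughout the zone. Then $A(k)\le\Omega_H+Pkk^TP/|k|^2$, with $\Omega_H=\Omega-6I-1/3$, and the band ends at $[\Omega_H(\Omega_H+1)]^{1/2}$. The DE branch occupies the interval from there to $\Omega_H+1/2$. At its midpoint, the conditions $\omega>\omega_{\max}$ and $|g|>1+p$ are stable under small perturbations of the operators. The branch therefore survives small random tilts and small $w$.

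\section{Discussion}

Theorem 4(a) covers the orientation distributions of \cite{Lutsev} when the spins are independent and the tilt angles fill an interval. With any random anisotropy satisfying (A2), however weak, neither the additional branch nor the backward DE branch is undamped. One may ask whether the lines nevertheless become narrow as $w\to0$. A moment calculation of Van Vleck's type \cite{VV} shows that their rms widths do not.

Take independent directions, $\Omega_j=\Omega$, $I=0$ and $K=0$. Let $\Pi_j=(P_j+J_j)/2$ project onto the local direction of precession. Since
\[
\hat A-(\Omega+z)J=2\Omega(1-\Pi)+P\hat NP-zJ,
\]
for nonreal $z$ the high-field limit is
\[
\lim_{\Omega\to\infty}\chi(\Omega+z)=B^*\Pi(\Pi\hat N\Pi-z)^{-1}\Pi B.
\]
For an axially symmetric distribution, $W=\E\Pi_0$ has the eigenvalues $(\xi\pm\zeta)/2$ and $1-\xi$. Here $\xi=\E(1+\cos^2\theta)/2$ and $\zeta=\E\cos\theta$ are the ordering parameters of \cite{Lutsev}. If $Wh=\rho h$ with $|h|=1$ and $\rho>0$, then $b=\Pi_0h$ has $\|b\|^2=\rho$ and
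\[
\Pi\hat Nb=-\frac\rho3b+\Pi_0\sum_{r\ne0}N(r)(\Pi_r-W)h.
\]
All terms on the right are orthogonal by independence. The line therefore has weight $\rho$, centre $\Omega-\rho/3$ and variance
\begin{equation}
(\Delta\omega)^2=\frac1\rho\sum_{r\ne0}\mathrm{tr}[WN(r)C_hN(r)], \label{width}
\end{equation}
where $C_h=\E(\Pi_0hh^*\Pi_0)-\rho^2hh^*$.

For completely random directions, $W=1/3$ and $\mathrm{tr}\,C_h=2/9$. Cubic symmetry gives $\sum N(r)^2=(8\pi^2)^{-1}\sum|r|^{-6}$. With the known lattice sum $\sum|r|^{-6}\approx8.40$,
\[
\Delta\omega=\frac{\Omega_M}{6\pi}\Big(\sum_{r\ne0}|r|^{-6}\Big)^{1/2}\approx0.154\,\Omega_M.
\]
In the same limit, the two branches of \cite{Lutsev} start a distance $\Omega_M/3$ apart, which is only about $2\Delta\omega$.

For small tilts, take the counter-rotating polarization, $\rho=(\xi-\zeta)/2$. As the largest tilt tends to zero, both $W$ and $C_h/\rho$ tend to the projector onto the co-rotating polarization. Then (\ref{width}) gives
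\[
\Delta\omega\to\frac{\Omega_M}2\Big(\sum_{r\ne0}N_{zz}(r)^2\Big)^{1/2}>\frac{\sqrt3}{4\pi}\Omega_M,
\]
where the inequality keeps only nearest neighbours. By contrast, the whole frequency range of the additional branch of \cite{Lutsev} at high field is $(\xi-\zeta)\Omega_M/4$, which tends to zero.

A double peak in FMR is not excluded by these results. Under the assumptions of Theorem 4(a), however, both peaks belong to one spectrum without atoms, and no interval between them is free of absorption. In general, by Theorem 2(b), an absorption-free interval occurs exactly when the bulk spectrum has a gap. Such a gap arises, for example, from two well-separated populations of local fields.

The results have the following limits. They concern linear dynamics at zero temperature about a prescribed stable equilibrium, and the independence in (A2) is an assumption on that equilibrium. The word undamped refers to the limit $\varepsilon\to0$, so a surviving DE wave can still be scattered by roughness on longer scales \cite{Yu}. We obtain no decay rate, and in Theorem 4(a) the single frequency $\omega_{\max}$ is left undecided. For $w=0$, Theorems 1 and 3 and the connectedness of the positive spectrum still hold, but our proof of Theorem 2 does not apply.

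\section{Conclusion}

We have treated long-wavelength spin waves in noncollinear dipolar magnets with the fluctuating exchange and dipole fields retained exactly. The results are as follows.

(1) With an arbitrarily weak random anisotropy, no undamped macroscopic mode exists inside the bulk magnon bands, whatever the noncollinearity and the shape of the sample. The absorption spectrum has no sharp lines and is supported on the whole bulk spectrum.

(2) Outside the bulk spectrum, film modes obey the exact relation (\ref{disp}). A second branch or a backward wave is possible only if the bulk spectrum has an internal gap.

(3) Independent disorder with connected support gives no such gap and leaves at most one branch, the forward DE wave. Independent vacancies remove this branch too.

\end{document}
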